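\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{icorollary}[itheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition*}{Definition}

\title{The classification of Cartan subalgebras\\ in uniform Roe algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
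We classify all Cartan subalgebras of the uniform Roe algebra of an arbitrary bounded geometry metric space $X$, up to inner automorphism and up to automorphism, with no assumption on their spectra. They correspond to \emph{foldings} of $X$: coarse branched coverings whose fibres are torsors over finite abelian groups. In particular they are all co-separable, which answers a question of White and Willett. Up to automorphism, the uniform Roe algebras of $\N$, $\Z$ and the free group have respectively one, three and continuum many Cartan subalgebras. If $\Gamma$ is a non-uniform lattice in $\mathrm{Isom}(\Hy^n)$, $n\geq 3$, then $\ell^\infty(\Gamma)\rtimes_r\Gamma$ has a unique Cartan subalgebra up to inner automorphism if and only if the commensurator of $\Gamma$ is torsion-free.
\end{abstract}

\section{Introduction}

This paper determines every Cartan subalgebra of every uniform Roe algebra of a bounded geometry metric space. A metric space $X$ has \emph{bounded geometry} if, for each $r$, its balls of radius $r$ have uniformly bounded cardinality. An operator on $\ell^2(X)$ has \emph{propagation} at most $r$ if its $(x,y)$ entry vanishes when $d(x,y)>r$, and the uniform Roe algebra $C^*_u(X)$ is the norm closure of the bounded operators of finite propagation \cite{Roe}. For a finitely generated group $\Gamma$ it is the crossed product $\ell^\infty(\Gamma)\rtimes_r\Gamma$. Work beginning with \cite{SW} has shown that this algebra remembers $X$ up to coarse equivalence \cite{BBFKVW}, and even up to bijective coarse equivalence \cite{Vig,Zha}.

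A \emph{Cartan subalgebra} of a unital $C^*$-algebra $A$ is a maximal abelian $C^*$-subalgebra $B$ which is the range of a faithful conditional expectation, and whose normalisers $\{a\in A\mid aBa^*\cup a^*Ba\subseteq B\}$ generate $A$. By work of Kumjian and Renault \cite{Kum,Ren}, modelled on that of Feldman and Moore \cite{FM}, finding the Cartan subalgebras of $A$ amounts to finding all the ways in which $A$ arises from topologically free dynamics. Some II$_1$ factors have just one Cartan subalgebra up to inner automorphism, as Ozawa and Popa discovered \cite{OP}. In $C^*$-algebras there tend to be very many \cite{LR}, and the classification results that we know of concern type I algebras: see \cite{LR,BR,KS} for homogeneous algebras, dimension drop algebras and the Toeplitz algebra.

The canonical Cartan subalgebra of $C^*_u(X)$ is $\ell^\infty(X)$. White and Willett \cite{WW} asked what the others look like, and how close the canonical one is to being unique. They found an exotic example, not isomorphic to $\ell^\infty(\N)$, and accordingly restricted the uniqueness problem to \emph{Roe Cartan} subalgebras. These are the Cartan subalgebras that are isomorphic to $\ell^\infty(\N)$ and \emph{co-separable}, meaning that together with a countable set they generate $C^*_u(X)$. White and Willett proved that Roe Cartan subalgebras are unique up to inner automorphism when $X$ has property A, and Vignati \cite[Theorem B]{Vig} has removed the hypothesis on $X$. These theorems leave open what the remaining Cartan subalgebras are. It turns out that they all come from the following geometric structure.

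\begin{definition*}
An \emph{affine partition} $\cP$ of $X$ is a partition into finite sets of uniformly bounded cardinality, called \emph{leaves}, together with a simply transitive abelian group $K_L$ of permutations of each leaf $L$. We write the action additively, so that $x-y+z$ is defined for $x,y,z\in L$.

Affine partitions $\cP$ and $\cP'$ are \emph{parallel} if for every $r$ there is $r'$ such that, whenever $L\in\cP$ and $L'\in\cP'$ satisfy $d(L,L')\leq r$:
\begin{itemize}
\item[(F1)] the Hausdorff distance $d_H(L,L')$ is at most $r'$;
\item[(F2)] if $x,y,z\in L$ are within $r$ of $x',y',z'\in L'$ respectively, then $x-y+z$ is within $r'$ of $x'-y'+z'$.
\end{itemize}
A \emph{folding} of $X$ is an affine partition that is parallel to itself.
\end{definition*}

The diameters of the leaves need not be bounded. For example, the sets $\{x,-x\}$ form a folding of $\Z$. In general one should picture the map from $X$ to its set of leaves as a branched covering. To an affine partition $\cP$ we associate the algebra $M_\cP$ of bounded operators that preserve each $\ell^2(L)$ and commute there with $K_L$, and we put
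\[
B_\cP:=M_\cP\cap C^*_u(X).
\]
Thus $B_\cP$ consists of the elements of $C^*_u(X)$ that are diagonalised by the Fourier transform along the leaves.

Let $K_L^r\leq K_L$ be generated by the elements that move some point of $L$ by at most $r$, and let $n_r(L):=[K_L:K_L^r]$. Call two foldings $\cP,\cP'$ \emph{equivalent} if they are parallel and there are $r$ and integers $m(L,L')\geq0$, for $L\in\cP$ and $L'\in\cP'$, such that:
\begin{itemize}
\item[(E1)] $\sum_{L'}m(L,L')=|L|$ and $\sum_Lm(L,L')=|L'|$;
\item[(E2)] $m(L,L')$ is divisible by $n_r(L)$ and by $n_r(L')$, and is zero if $d(L,L')>r$.
\end{itemize}
Here is our main result. Unitary conjugacy always refers to unitaries in $C^*_u(X)$.

\begin{itheorem}\label{A}
Let $X$ be a bounded geometry metric space.
\begin{enumerate}[(i)]
\item For an affine partition $\cP$, the algebra $B_\cP$ is a Cartan subalgebra of $C^*_u(X)$ if and only if $\cP$ is a folding.
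\item Every Cartan subalgebra of $C^*_u(X)$ is unitarily conjugate to $B_\cP$ for some folding $\cP$.
\item For foldings $\cP$ and $\cP'$, the algebras $B_\cP$ and $B_{\cP'}$ are unitarily conjugate if and only if $\cP$ and $\cP'$ are equivalent.
\item They are conjugate by an automorphism if and only if some bijective coarse equivalence $X\to X$ takes $\cP$ to a folding equivalent to $\cP'$.
\end{enumerate}
\end{itheorem}

The first part of the next result answers the question in \cite[Remark 3.4]{WW}. For subalgebras isomorphic to $\ell^\infty(\N)$ that question was studied in \cite{BFV}, and the answer follows from \cite{Zha}. Recall that a Cartan subalgebra is a \emph{$C^*$-diagonal} if its pure states have unique state extensions.

\begin{icorollary}\label{B}
Let $B\subseteq C^*_u(X)$ be any Cartan subalgebra.
\begin{enumerate}[(i)]
\item $B$ is co-separable.
\item The spectrum of $B$ is totally disconnected, and there is a finite bound on the number of pure state extensions of a pure state of $B$.
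\item The following are equivalent: $B$ is unitarily conjugate to $\ell^\infty(X)$; $B$ is isomorphic to $\ell^\infty(X)$; $B$ is a $C^*$-diagonal; the leaves of a folding corresponding to $B$ have uniformly bounded diameter.
\end{enumerate}
\end{icorollary}

The classification can be made completely explicit in examples, as we show in Section \ref{examples}.

\begin{itheorem}\label{C}
\begin{enumerate}[(i)]
\item $C^*_u(\N)$ has exactly one Cartan subalgebra up to unitary conjugacy.
\item $C^*_u(\Z)$ has exactly three Cartan subalgebras up to automorphism: the canonical one, and those given by the reflections $x\mapsto-x$ and $x\mapsto1-x$.
\item $C^*_u(\mathbb F_2)$ has exactly continuum many Cartan subalgebras up to automorphism.
\end{enumerate}
\end{itheorem}

Theorem \ref{A} also lets us convert quasi-isometric rigidity into uniqueness among \emph{all} Cartan subalgebras, as in \cite{OP}. In Section \ref{lattices} we do this for Schwartz's rigidity theorem \cite{Sch}.

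\begin{itheorem}\label{D}
Let $\Gamma$ be a non-uniform lattice in $\mathrm{Isom}(\Hy^n)$, $n\geq3$. Then $\ell^\infty(\Gamma)\rtimes_r\Gamma$ has a unique Cartan subalgebra up to unitary conjugacy if and only if the commensurator of $\Gamma$ in $\mathrm{Isom}(\Hy^n)$ is torsion-free.
\end{itheorem}

Uniqueness therefore holds for the group of any hyperbolic knot with neither symmetries nor hidden symmetries, since such a group is its own commensurator. According to the computations in \cite{HW,GHH}, the knot $9_{32}$ is an example.

The difficulty in Theorem \ref{A} is that a general Cartan subalgebra is not weakly closed, so there is no second uniform Roe algebra to which rigidity theorems could be applied. In Section \ref{blocks} we show that it nevertheless contains an atomic von Neumann algebra with atoms of bounded rank, and we conjugate this algebra into $\ell^\infty(X)$. That section borrows Zhang's random phase argument \cite{Zha} and the use of Hall's theorem in \cite{WW,Zha}, and it relies on the paving theorem of Marcus, Spielman and Srivastava \cite{MSS}. In Section \ref{normal} we find finite abelian groups in limits of the resulting blocks, and lift them to $C^*_u(X)$. Section \ref{foldings} identifies the geometric conditions and completes the proofs of Theorem \ref{A} and Corollary \ref{B}.

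\section{Block decompositions of Cartan subalgebras}\label{blocks}

Throughout, $X$ has bounded geometry, $A:=C^*_u(X)$, and $p_Y$ is the projection onto $\ell^2(Y)$ for $Y\subseteq X$. A matrix is \emph{monomial} if each row and each column has at most one non-zero entry. We use two standard facts about a graph of bounded degree. Its edges can be split into finitely many matchings, and for any $k$ its vertices can be finitely coloured so that distinct vertices of the same colour are more than $k$ apart.

In this section and the next, $B\subseteq A$ is a Cartan subalgebra. We start from the following consequence of \cite{WW}, and keep its notation.

\begin{lemma}\label{basis}
There is an orthonormal basis $(\xi_s)_{s\in S}$ of $\ell^2(X)$, with diagonal algebra $M=\ell^\infty(S)$ and canonical expectation $E:\mathcal B(\ell^2(X))\to M$, such that
\[
c_0(S)\subseteq B=A\cap M=E(A).
\]
The normalisers of $B$ are the elements of $A$ that are monomial in this basis, and they span a dense subspace of $A$.
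\end{lemma}

\begin{proof}
By \cite[Theorem 2.6]{WW} there is a basis with $c_0(S)\subseteq B\subseteq M$, and maximality gives $B=A\cap M$. If $E_B$ is the expectation onto $B$ and $q\in B$ is a rank one projection, then $qE_B(a)q=E_B(qaq)=qaq$. Hence $E_B=E|_A$. Normalisers are monomial by \cite[Lemma 4.5]{WW}. Conversely, a monomial element of $A$ normalises $M$, and so normalises $A\cap M$. Finally, the normalisers generate $A$ and are closed under products and adjoints.
\end{proof}

For $s\in S$ and $\delta>0$ put $X_{s,\delta}:=\{x\in X\mid|\xi_s(x)|^2\geq\delta\}$. The next proof adapts the fourth moment argument of \cite[Section 3]{Zha}; compare also \cite[Lemma 3.2]{BBFKVW}.

\begin{lemma}\label{tight}
For every $\epsilon>0$ there is $\delta>0$ such that $\|(1-p_{X_{s,\delta}})\xi_s\|^2<\epsilon$ for all $s\in S$.
\end{lemma}

\begin{proof}
Otherwise there are $\epsilon>0$, $\delta_k\to0$ and $s_k\in S$ for which the inequality fails. Each $s$ occurs only finitely often among the $s_k$, so $\xi_{s_k}\to0$ weakly. Passing to a subsequence, we find disjoint finite sets $Y_k\subseteq X$ with $\|(1-p_{Y_k})\xi_{s_k}\|\to0$. Let $\eta_k$ be the restriction of $\xi_{s_k}$ to $Y_k':=Y_k\setminus X_{s_k,\delta_k}$. Then $\liminf\|\eta_k\|^2\geq\epsilon$.

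Fix $k$, and let $g(x)$, $x\in Y_k'$, be independent and uniformly distributed on the unit circle. The numbers $\alpha_t:=\sum_x|\eta_k(x)|^2|\xi_t(x)|^2$, $t\in S$, are at most $\delta_k$ and have sum at most $1$. Expanding the fourth power gives
\[
\mathbb E\sum_{t\in S}|\langle\xi_t,g\eta_k\rangle|^4\leq2\sum_{t\in S}\alpha_t^2\leq2\delta_k.
\]
Choose $g$ on each $Y_k'$ so that the sum is at most $2\delta_k$, and put $g=0$ elsewhere. Then $g\in\ell^\infty(X)$ and $\|g\xi_{s_k}-g\eta_k\|\to0$. Hence
\[
\sup_t|\langle\xi_t,g\xi_{s_k}\rangle|\to0\quad\text{and}\quad\liminf\|g\xi_{s_k}\|^2\geq\epsilon.
\]
But $g\in A$ is within $\sqrt\epsilon/2$ of a sum of finitely many, say $m$, monomial operators. So each $g\xi_{s_k}$ is within $\sqrt\epsilon/2$ of the span of $m$ of the $\xi_t$. This gives $\limsup\|g\xi_{s_k}\|^2\leq\epsilon/4$, a contradiction.
\end{proof}

We now use the conditional expectation to show that $B$ is large in $M$.

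\begin{proposition}\label{block}
There is a partition $S=\bigsqcup_{i\in I}S_i$ with $\sup_i|S_i|<\infty$ such that $B$ contains every $f\in\ell^\infty(S)$ that is constant on each $S_i$.
\end{proposition}

\begin{proof}
Take $\delta$ from Lemma \ref{tight} for $\epsilon=1/3$, and an integer $N\geq\delta^{-2}$. Let $\cG$ be the graph on $S$ in which distinct $s,t$ are adjacent when $X_{s,\delta}$ meets $X_{t,\delta}$. Each $X_{s,\delta}$ has at most $\delta^{-1}$ points, and each point lies in at most $\delta^{-1}$ of these sets. So balls of radius one in $\cG$ have at most $N$ vertices. For $T\subseteq S$ define
\[
b_T:=E(p_Y)\in B,\quad\text{where } Y=\textstyle\bigcup_{s\in T}X_{s,\delta}.
\]
As $b_T(t)=\|p_Y\xi_t\|^2$, we have
\begin{equation}\label{sep}
b_T(t)>2/3\ \text{ if }t\in T,\qquad b_T(t)<1/3\ \text{ if }d_\cG(t,T)\geq2.
\end{equation}

Colour $S$ finitely so that distinct vertices of one colour are more than $3$ apart. Let $\cG_0$ be obtained from $\cG$ by keeping only those edges $st$ for which $|b_T(s)-b_T(t)|<1/(3N)$ for every colour class $T$. Let the $S_i$ be the components of $\cG_0$. If $T$ is the colour class of $s$ and $d_\cG(s,t)=2$, then $d_\cG(t,T)=2$, so $b_T(s)-b_T(t)>1/3$. A path in $\cG_0$ of length at most $N$ starting at $s$ therefore stays in the $\cG$-ball of radius one about $s$. It follows that $|S_i|\leq N$.

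Identify $M$ with $C(\beta S)$, and let $f$ be as in the statement. By the Stone--Weierstrass theorem it suffices to show that $f(\omega)=f(\omega')$ whenever the ultrafilters $\omega,\omega'\in\beta S$ agree on $B$. Splitting the edges of $\cG$ into matchings gives involutions $\theta_1,\dots,\theta_m$ of $S$; let $\theta_0$ be the identity. By \eqref{sep}, $T\in\omega$ implies $\bigcup_j\theta_j(T)\in\omega'$. Hence $\omega'=\theta_j(\omega)$ for some $j$: if not, choose $T_j\in\omega$ with $\theta_j(T_j)\notin\omega'$ and consider $T=\bigcap_jT_j$. Now $\lim_{s\to\omega}|b(s)-b(\theta_js)|=0$ for all $b\in B$. So for $\omega$-almost all $s$, the vertices $s$ and $\theta_js$ are equal or adjacent in $\cG_0$. Thus $f(\omega)=f(\omega')$.
\end{proof}

To move these blocks into $\ell^\infty(X)$ we use the paving theorem \cite{MSS}: if $J$ is countable, $a\in\mathcal B(\ell^2(J))$ has zero diagonal and $\epsilon>0$, then $J$ has a finite partition such that the compression of $a$ to each part has norm at most $\epsilon$.

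\begin{proposition}\label{straight}
Let $(Q_i)_{i\in I}$ be non-zero, mutually orthogonal projections of uniformly bounded rank with sum $1$, such that $Q_J:=\sum_{i\in J}Q_i\in A$ for all $J\subseteq I$. Suppose there is $\delta>0$ such that $\|\eta\|_\infty\geq\delta$ for every unit vector $\eta$ in the range of any $Q_i$. Then there is a unitary $u\in A$ with $uQ_iu^*\in\ell^\infty(X)$ for all $i$.
\end{proposition}

\begin{proof}
Choose $f(i)\in X$ with $\|Q_i\delta_{f(i)}\|\geq\delta$. The fibres of $f$ have at most $\delta^{-2}$ elements, so $I$ has a finite partition into sets $J$ on which $f$ is injective. We claim that for each such $J$,
\begin{equation}\label{paved}
\sum_{i\in J}Q_ip_{\{f(i)\}}\in A.
\end{equation}
Let $N$ bound the ranks, and let $\eta_i^1,\dots,\eta_i^N$ be an orthonormal basis of the range of $Q_i$, padded with zeros. The $N$ matrices $(\langle\eta_i^l,\delta_{f(i')}\rangle)_{i,i'\in J}$ are contractions. Pave their off-diagonal parts to within $\epsilon$ by a common finite partition $(J_k)$. Then $\sum_kQ_{J_k}p_{f(J_k)}\in A$ is within $N\epsilon$ of the operator in \eqref{paved}, proving the claim.

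Put $\eta_i:=Q_i\delta_{f(i)}/\|Q_i\delta_{f(i)}\|$. Multiplying \eqref{paved} by an element of $\ell^\infty(X)$ shows that $A$ contains the partial isometry $v_J$ with initial space $\ell^2(f(J))$ given by $\delta_{f(i)}\mapsto\eta_i$. So $A$ contains $v_J\ell^\infty(X)v_J^*$, and hence every sum of the rank one projections $R_i$ onto the $\eta_i$. The non-zero projections among the $R_i$ and $Q_i-R_i$ again satisfy the hypotheses. Repeating this at most $N$ times, we may assume that each $Q_i$ has rank one.

Now $\sum_Jv_Jv_J^*=1$. Approximate each $v_J^*$ by an operator $a_J$, of propagation at most $r$ say, so well that $w:=\sum_Jv_Ja_J$ is invertible. Join $i\in I$ to $x\in X$ if $d(f(i),x)\leq r$. This bipartite graph is locally finite, and $\langle\eta_i,w\delta_x\rangle=0$ unless $i$ is joined to $x$. Since $w$ and $w^*$ are injective, counting dimensions shows that every finite set of vertices on either side has at least as many neighbours as elements. Hall's theorem and the Cantor--Schr\"oder--Bernstein argument give a bijection $h:I\to X$ with $d(f(i),h(i))\leq r$. Let $t_J\in A$ be the partial isometry $\delta_{f(i)}\mapsto\delta_{h(i)}$, $i\in J$. Then $u:=\sum_Jt_Jv_J^*\in A$ satisfies $u\eta_i=\delta_{h(i)}$ for all $i$.
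\end{proof}

\begin{corollary}\label{blockform}
After a unitary conjugation of $B$, there are partitions $X=\bigsqcup_{i\in I}X_i$ and $S=\bigsqcup_{i\in I}S_i$ into sets of uniformly bounded cardinality such that $(\xi_s)_{s\in S_i}$ is a basis of $\ell^2(X_i)$, and $Q_J:=\sum_{i\in J}p_{X_i}\in B$ for all $J\subseteq I$.
\end{corollary}

\begin{proof}
Take the $S_i$ from Proposition \ref{block}, with $|S_i|\leq N$, and take $\delta$ from Lemma \ref{tight} for $\epsilon=1/(4N)$. A unit vector $\eta$ in the span of $(\xi_s)_{s\in S_i}$ is within $1/2$ of a vector supported on at most $N/\delta$ points of $X$. So $\|\eta\|_\infty^2\geq3\delta/(4N)$, and Proposition \ref{straight} applies to the projections onto these spans.
\end{proof}

\section{A normal form for Cartan subalgebras}\label{normal}

This section is devoted to the following result.

\begin{theorem}\label{nf}
There are a unitary $u\in A$ and an affine partition $\cP$ of $X$ with $uBu^*=B_\cP$.
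\end{theorem}

We assume that $B$ is as in Corollary \ref{blockform}, and write $Q_i=p_{X_i}$. Let $C$ be the algebra of elements of $A$ that commute with every $Q_i$. It contains both $B$ and $\ell^\infty(X)$. The contraction $\Phi(a):=\sum_iQ_iaQ_i$ does not increase propagation, so it maps $A$ onto $C$. It also preserves monomials, so the monomial elements of $C$ span a dense subspace of $C$.

\subsubsection*{Step one: limits of blocks}

Fix an ultrafilter $\omega$ on $I$, and let $n:=\lim_\omega|S_i|$. Whenever $|S_i|=n$, enumerate $S_i$, and thereby identify the $i$th block of $c\in C$ with a matrix $c_i\in M_n(\C)$. Then $c\mapsto c_\omega:=\lim_\omega c_i$ is a $^*$-homomorphism. Write $C_\omega$ and $B_\omega$ for the images of $C$ and $B$. As $E(C)=B$, the algebra $B_\omega$ consists of all the diagonal matrices in $C_\omega$.

Let $e$ be a minimal projection of $B_\omega$. It is the indicator function of some $\Omega\subseteq\{1,\dots,n\}$. Choose a self-adjoint $b\in B$ with $b_\omega=e$, and let $J_0:=\{i\mid |S_i|=n,\ \|b_i-e\|<1/3\}\in\omega$. Functional calculus applied to $bQ_{J_0}$ gives a projection $\tilde e\in B$ with $\tilde e_i=e$ for all $i\in J_0$.

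\begin{lemma}\label{fibre}
The algebra $eC_\omega e$ is abelian of dimension $|\Omega|$. There are a simply transitive abelian group $F$ of permutations of $\Omega$ and a unitary representation $\sigma\mapsto v_\sigma$ of $F$ in $eC_\omega e$, such that $v_\sigma$ is the image of a monomial element of $\tilde eC\tilde e$ and has underlying permutation $\sigma$.
\end{lemma}

\begin{proof}
Let $\mathcal V$ be the set of non-zero images of monomial elements of $\tilde eC\tilde e$. These are monomial matrices, and they span $eC_\omega e$. The diagonal part of any element of $eC_\omega e$ lies in $eB_\omega=\C e$. Applied to $v^*v$, this shows that each $v\in\mathcal V$ is a multiple of a unitary on $\C^\Omega$. So the underlying permutations of the elements of $\mathcal V$ form a group $F$. Applied to $v$, it shows that $v$ is a scalar if its permutation has a fixed point. Therefore $F$ acts freely, and $v$ is determined up to a scalar by its permutation. In particular
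\[
\dim eC_\omega e=|F|\leq|\Omega|.
\]

On the other hand, the image of $\ell^\infty(X)$ in $C_\omega$ contains $n$ orthogonal rank one projections. So $C_\omega'$ is abelian, and hence so is the commutant $eC_\omega'$ of $eC_\omega e$ on $\C^\Omega$. Thus $eC_\omega e$ contains a maximal abelian $^*$-subalgebra of $\mathcal B(\C^\Omega)$, and by the dimension bound it equals that subalgebra. It follows that $F$ is abelian and transitive.

Write $F$ as a product of cyclic groups. For the generator $\sigma$ of each factor, of order $k$ say, choose $v_\sigma\in\mathcal V$ with permutation $\sigma$ and $v_\sigma^k=e$. These unitaries commute, and so define the required representation.
\end{proof}

\subsubsection*{Step two: lifting the group}

\begin{lemma}\label{lift}
There are $J\in\omega$ with $J\subseteq J_0$, and a unitary representation $\sigma\mapsto W_\sigma$ of $F$ in the corner of $C$ with unit $\tilde eQ_J$, such that $(W_\sigma)_i$ is monomial with underlying permutation $\sigma$ for all $i\in J$.
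\end{lemma}

\begin{proof}
Lift each $v_\sigma$ to a monomial element of $\tilde eC\tilde e$, and take $J$ so small that its blocks over $J$ are within $1/2$ of $v_\sigma$. Cutting down by $Q_J$ and taking polar parts gives unitaries $V_\sigma$ in the corner, whose blocks are monomial with permutation $\sigma$ and which lift $v_\sigma$. Conjugation by the $V_\sigma$ is an action of $F$ on $\tilde eQ_JB$.

The unitaries $V_\sigma V_\tau V_{\sigma\tau}^*$ are diagonal, so belong to $B$, and their image in $C_\omega$ is $e$. After shrinking $J$ they can be written as $\exp(\mathrm ih(\sigma,\tau))$, with $h(\sigma,\tau)\in\tilde eQ_JB$ self-adjoint of norm at most $1$. Associativity gives
\[
h(\sigma,\tau)+h(\sigma\tau,\rho)=\sigma\cdot h(\tau,\rho)+h(\sigma,\tau\rho)
\]
pointwise modulo $2\pi$, and hence exactly. Let $h_0(\sigma)$ be the average of $h(\sigma,\rho)$ over $\rho\in F$. Then $h(\sigma,\tau)=h_0(\sigma)+\sigma\cdot h_0(\tau)-h_0(\sigma\tau)$, so $W_\sigma:=\exp(-\mathrm ih_0(\sigma))V_\sigma$ is a representation.
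\end{proof}

\subsubsection*{Step three: the Fourier transform}

\begin{proof}[Proof of Theorem \ref{nf}]
For each $\omega$, choose $J\in\omega$ satisfying Lemma \ref{lift} for all the minimal projections of $B_\omega$ at once. By compactness of $\beta I$, finitely many of these sets cover $I$. Passing to subsets and cutting down the representations, we may assume that they partition $I$.

Consider one of these sets $J$ and one of its projections $e$, with the associated $\Omega$, $F$ and $W$. For $i\in J$, choose $s$ in the copy of $\Omega$ inside $S_i$. Up to phases, the vectors $W_\sigma\xi_s$, $\sigma\in F$, are the basis vectors indexed by that copy. For $k$ in the dual group $\widehat F$, define
\[
\eta_{i,e,k}:=|F|^{-1/2}\sum_{\sigma\in F}\overline{k(\sigma)}W_\sigma\xi_s.
\]
As $i$, $e$ and $k$ vary, these vectors form an orthonormal basis of $\ell^2(X)$. The projection onto $\eta_{i,e,k}$ is $Q_i|F|^{-1}\sum_\sigma\overline{k(\sigma)}W_\sigma$. There are only finitely many triples $(J,e,k)$, so every sum of these projections is in $A$. Also $\eta_{i,e,k}$ is supported on $X_i$, so $\|\eta_{i,e,k}\|_\infty\geq|X_i|^{-1/2}$.

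By Proposition \ref{straight}, followed by multiplication by a unitary in $\ell^\infty(X)$, there is a unitary $u\in A$ sending each $\eta_{i,e,k}$ to a standard basis vector $\delta_{x(i,e,k)}$. Let $\cP$ have leaves $\{x(i,e,k)\mid k\in\widehat F\}$, on which $\widehat F$ acts by translation. Fourier inversion gives
\[
uW_\sigma\xi_s=|F|^{-1/2}\sum_{k\in\widehat F}k(\sigma)\delta_{x(i,e,k)}.
\]
These are the joint eigenvectors of the translations. Hence $uMu^*=M_\cP$, and $uBu^*=A\cap M_\cP=B_\cP$.
\end{proof}

\section{Foldings and conjugacy of Cartan subalgebras}\label{foldings}

Let $\cP$ be an affine partition. Choosing a base point in each leaf $L$, we regard the characters of $K_L$ as functions on $L$, and sometimes as multiplication operators. After normalisation they form an orthonormal basis of $\ell^2(X)$, the \emph{character basis}, whose diagonal algebra is $M_\cP$. The expectation $E_\cP$ onto $M_\cP$ is given by
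\begin{equation}\label{exp}
E_\cP(a)_{x+k,x}=\frac1{|L|}\sum_{z\in L}a_{z+k,z}\qquad(x\in L,\ k\in K_L),
\end{equation}
all other entries being zero. Let $M^r_\cP\subseteq M_\cP$ consist of the operators whose restriction to each $\ell^2(L)$ is a linear combination of translations by $K_L^r$. In the character basis, these are the bounded functions that are constant on the cosets of the annihilators $(K_L^r)^\perp\leq\widehat{K_L}$. Note that $|(K_L^r)^\perp|=n_r(L)$.

We will need the following condition.
\begin{itemize}
\item[(F0)] For every $r$ there is $r'$ such that, for all leaves $L$, any $k\in K_L$ moving some point by at most $r$ moves every point of $L$ by at most $r'$.
\end{itemize}
As the orders $|K_L|$ are bounded, (F0) says that for each $r$ the orbits of the groups $K_L^r$ have uniformly bounded diameter. Foldings satisfy (F0), as one sees by applying (F2) to the triples $(x,x,z)$ and $(x+k,x,z)$.

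\begin{lemma}\label{expect}
We have $E_\cP(A)\subseteq A$ if and only if $\cP$ satisfies \textup{(F0)}. In that case $B_\cP$ is the norm closure of $\bigcup_rM_\cP^r$.
\end{lemma}

\begin{proof}
By \eqref{exp}, $E_\cP$ maps operators of propagation at most $r$ into $M_\cP^r$. Under (F0), $M_\cP^r$ consists of finite propagation operators. So $E_\cP(A)\subseteq A$, and $B_\cP=E_\cP(A)$ has the stated form.

Conversely, let $a\in A$ be the matrix with entry $1$ where $d(x,y)\leq r$ and $0$ elsewhere. If $k\in K_L$ moves some point by at most $r$, then $E_\cP(a)_{x+k,x}\geq1/|L|$ for all $x\in L$. The $(x,y)$ entry of an element of $A$ tends to zero uniformly as $d(x,y)\to\infty$, so $E_\cP(a)\in A$ gives (F0).
\end{proof}

Let $\cP'$ be a second affine partition. A \emph{link} from $L\in\cP$ to $L'\in\cP'$ is an orbit $T\subseteq L\times L'$ of a subgroup of $K_L\times K_{L'}$ such that $T$ projects onto both $L$ and $L'$. Its \emph{length} is the maximum of $d$ on $T$. Put
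\[
T_r(L,L'):=\{(x,x')\in L\times L'\mid d(x,x')\leq r\}.
\]

\begin{lemma}\label{links}
$\cP$ and $\cP'$ are parallel if and only if for every $r$ there is $r'$ such that each non-empty $T_r(L,L')$ lies in a link of length at most $r'$.
\end{lemma}

\begin{proof}
A non-empty subset of $L\times L'$ is an orbit of a subgroup exactly when it is closed under $(x,y,z)\mapsto x-y+z$. So the condition implies (F1) and (F2). Conversely, by (F1) there is $r_1\geq r$ such that $T_{r_1}(L,L')$ projects onto both leaves whenever $T_r(L,L')$ is non-empty. Closing this set under $x-y+z$ takes at most $|L||L'|$ rounds, and (F2) gives a uniform bound for $d$ after each round.
\end{proof}

For a link $T$, let $K^0\leq K_L$ and $K'^0\leq K_{L'}$ consist of the $k$ and $k'$ for which $(k,0)$ and $(0,k')$ preserve $T$. By Goursat's lemma, $T$ is the preimage of the graph of an affine isomorphism $L/K^0\to L'/K'^0$. Let $v_T:\ell^2(L)\to\ell^2(L')$ have $(x',x)$ entry $1$ if $(x,x')\in T$, and $0$ otherwise. Then $v_T$ kills the characters outside $(K^0)^\perp$. Moreover, a positive multiple $w_T$ of $v_T$ maps the normalised characters in $(K^0)^\perp$ bijectively onto those in $(K'^0)^\perp$, up to phases.

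Call an operator \emph{$(\cP,\cP')$-monomial} if its matrix is monomial when the domain has the character basis of $\cP$ and the range has that of $\cP'$.

\begin{proposition}\label{parallel}
Suppose that $\cP$ and $\cP'$ satisfy \textup{(F0)}. Then they are parallel if and only if the $(\cP,\cP')$-monomial elements of $A$ span a dense subspace of $A$.
\end{proposition}

\begin{proof}
Suppose that they are parallel, and fix $r$. The pairs $(L,L')$ with $d(L,L')\leq r$ are the edges of a bipartite graph of bounded degree. Split them into finitely many matchings, and choose links $T\supseteq T_r(L,L')$ of uniformly bounded length. For each matching, the sum $v$ of the corresponding $v_T$ is a $(\cP,\cP')$-monomial element of $A$. So is $f'vf$, whenever $f,f'\in\ell^\infty(X)$ restrict to multiples of characters on the leaves of $\cP$ and $\cP'$ respectively. Functions of either kind span $\ell^\infty(X)$. Hence the span of the monomials contains $\ell^\infty(X)v\ell^\infty(X)$. Using functions supported on one point of each leaf, we see that it contains every bounded operator supported on the links of the matching. It therefore contains every operator of propagation at most $r$.

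Conversely, suppose that the monomials have dense span but the partitions are not parallel. Then there are $r$ and leaves $L_j,L_j'$ such that $T_r(L_j,L_j')$ contains a pair $(x_j,x_j')$ but lies in no link of length at most $j$. Passing to a subsequence, we identify $(L_j,x_j)$ with $(K,0)$ and $(L'_j,x'_j)$ with $(K',0)$, for fixed groups $K$ and $K'$.

Fix a free ultrafilter $\omega$ on $\N$. Call two points of $K\sqcup K'$ related if the $\omega$-limit of the distances between their copies in $X$ is finite. This is an equivalence relation. By (F0), its classes in $K$ and in $K'$ are the cosets of subgroups $K^0$ and $K'^0$. So the set $T\subseteq K\times K'$ of related pairs is the preimage of the graph of a partial bijection $\phi$ from $K/K^0$ to $K'/K'^0$, with $\phi(0)=0$. We will show that $\phi$ is a group isomorphism. Then, for $\omega$-almost all $j$, the set $T$ is a link of bounded length containing $T_r(L_j,L_j')$, a contradiction.

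For $a\in A$, the operator $a_\omega:=\lim_\omega p_{L'_j}ap_{L_j}:\ell^2(K)\to\ell^2(K')$ is supported on $T$. It is non-zero for the matrix $a$ used in Lemma \ref{expect}, and hence for some monomial $a\in A$. For this $a$, choose characters $\chi,\chi'$ with $\langle\chi',a_\omega\chi\rangle\neq0$. Compress the operator $\overline{\chi'}a_\omega\chi$ to the $K^0$-invariant and $K'^0$-invariant functions. The result is a non-zero operator
\[
w:\ell^2(K/K^0)\to\ell^2(K'/K'^0)
\]
that is monomial in the character bases and is supported on the graph of $\phi$. Both $w^*w$ and $ww^*$ are diagonal in the point basis and in the character basis, so they are scalars. Thus $w$ is a multiple of a unitary and $\phi$ is an everywhere defined bijection. If $\psi$ is a character of $K/K^0$, then $w\psi w^{-1}$ is multiplication by $\psi\circ\phi^{-1}$, and is monomial in the character basis. Applying it to the constant function shows that $\psi\circ\phi^{-1}$ is a multiple of a character, and so is a character because $\phi(0)=0$. Hence $\phi$ is an isomorphism.
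\end{proof}

\begin{proof}[Proof of Theorem \ref{A}, parts (i)--(iii)]
(i) The algebra $B_\cP$ contains the rank one projections of $M_\cP$, so it is maximal abelian in $A$. If $\cP$ is a folding, then Lemma \ref{expect} provides a faithful expectation and Proposition \ref{parallel} provides enough normalisers. Conversely, if $B_\cP$ is Cartan, then the algebra $M$ of Lemma \ref{basis} is $M_\cP$. The same two results now show that $\cP$ satisfies (F0) and is parallel to itself.

(ii) This follows from (i) and Theorem \ref{nf}.

(iii) Suppose that $uB_\cP u^*=B_{\cP'}$ for a unitary $u\in A$. Then $u$ matches up minimal projections, so it is $(\cP,\cP')$-monomial. The same holds for $ua$ whenever $a$ normalises $B_\cP$. By Proposition \ref{parallel}, the foldings are parallel.

Let $S(L,L')$ be the set of characters of $K_L$ that $u$ maps into $\ell^2(L')$, and put $m(L,L'):=|S(L,L')|$. Then (E1) holds. If $m(L,L')\neq0$, then $\|p_{L'}up_L\|=1$, so $d(L,L')$ is bounded by a constant depending only on $u$. Split these pairs into finitely many matchings. For each matching, the contraction $a\mapsto\sum p_{L'}ap_L$ does not increase propagation, so $w:=\sum p_{L'}up_L$ is in $A$. The projection $w^*w\in B_\cP$ is the indicator function of the union of the sets $S(L,L')$ over the matching. By Lemma \ref{expect}, it is at distance less than $1/2$ from $M_\cP^r$ for large $r$. So each $S(L,L')$ is a union of cosets of $(K_L^r)^\perp$, and $n_r(L)$ divides $m(L,L')$. The same argument with $ww^*$ deals with $n_r(L')$. This proves (E2).

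Conversely, let $r$ and $m$ witness an equivalence. Partition each $\widehat{K_L}$ into sets $S(L,L')$ of size $m(L,L')$ that are unions of cosets of $(K_L^r)^\perp$. Partition each $\widehat{K_{L'}}$ into sets $S'(L,L')$ in the same way. Let $r_1$ bound the diameters of the orbits of all the $K_L^r$ and $K_{L'}^r$. For the pairs with $m(L,L')\neq0$, choose links $T\supseteq T_{r+r_1}(L,L')$ of uniformly bounded length.

Such a link contains the whole $(K_L^r\times K_{L'}^r)$-orbit of any point of $T_r(L,L')$. Hence its groups satisfy $K^0\supseteq K_L^r$ and $K'^0\supseteq K_{L'}^r$. So $S(L,L')$ is a union of cosets $\chi(K^0)^\perp$, and $S'(L,L')$ is a union of equally many cosets $\chi'(K'^0)^\perp$. Pair these off, and add up the partial isometries $\chi'w_T\overline\chi$ over all pairs of cosets and all $(L,L')$. The sum is a unitary of finite propagation that takes one character basis to the other, up to phases. It conjugates $B_\cP$ onto $B_{\cP'}$.
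\end{proof}

\begin{proof}[Proof of Corollary \ref{B}]
(i) We may assume that $B=B_\cP$. Then $B$ contains the bounded functions on $X$ that are constant on leaves. Together with finitely many projections these generate $\ell^\infty(X)$, which is co-separable \cite[Lemma 4.19]{WW}.

(ii) By Lemma \ref{expect}, $B$ is generated by projections, so its spectrum is totally disconnected. For the second claim we use the notation of Section \ref{normal}. Let $\varphi$ be a state on $A$ whose restriction to $B$ is pure. This restriction determines the ultrafilter $\omega:=\{J\subseteq I\mid\varphi(Q_J)=1\}$. If $a$ has finite propagation, colouring $I$ gives $J\in\omega$ with $Q_JaQ_J=Q_J\Phi(a)$. Hence $\varphi=\varphi\circ\Phi$. For $c\in C$ we have $|\varphi(c)|\leq\inf_{J\in\omega}\|Q_Jc\|=\|c_\omega\|$, so $\varphi|_C$ factors through $C_\omega$. There it is supported on a minimal projection $e\in B_\omega$, again determined by $\varphi|_B$. Conversely, every state of $eC_\omega e$ gives such an extension, via $a\mapsto e\Phi(a)_\omega e$. By Lemma \ref{fibre}, there are exactly $|\Omega|\leq\sup_i|S_i|$ pure extensions.

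(iii) If the leaves of $\cP$ have bounded diameter, then the Fourier transform along the leaves has finite propagation, and it conjugates $B_\cP$ to $\ell^\infty(X)$. A conjugate of $\ell^\infty(X)$ is isomorphic to $\ell^\infty(X)$, and is a $C^*$-diagonal \cite[Remark 3.5]{WW}. If $B$ is a $C^*$-diagonal, then every $\Omega$ is a singleton by the proof of (ii). The leaves built in Theorem \ref{nf} are then singletons, so $B$ is unitarily conjugate to $\ell^\infty(X)$. Finally, if $B_\cP\cong\ell^\infty(X)$, then $B_\cP=M_\cP$ by \cite[Proposition 2.7]{WW}. So $A$ contains the operator whose block on each leaf has all entries $1$, and the leaves have bounded diameter.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}, part (iv)]
The permutation unitary of a bijective coarse equivalence $h$ implements an automorphism of $A$ taking $B_\cP$ to $B_{h\cP}$. By (iii), it suffices to know that every automorphism $\alpha$ is of this form up to an inner automorphism. This is \cite[Theorem C]{Vig}, and it can also be seen as follows. By Corollary \ref{B}(iii) we may assume that $\alpha$ preserves $\ell^\infty(X)$. The unitary on $\ell^2(X)$ implementing $\alpha$ \cite[Lemma 3.1]{SW} is then a diagonal unitary times a permutation. That permutation is a coarse equivalence by the proof of \cite[Corollary 6.13]{WW}.
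\end{proof}

\section{Examples of exotic Cartan subalgebras}\label{examples}

\begin{example}\label{orbits}
Let a finite abelian group $K$ act on $X$ by bijective coarse equivalences. Its orbits, with the permutation groups induced by $K$, form a folding. Condition (F1) is clear. For (F2), write $\approx$ for `at distance bounded in terms of $r$', and let $x=y+k$ and $x'=y'+k'$. Then $y'+k\approx y+k\approx y'+k'$. Applying an element of $K$ that takes $y'$ to $z'$ gives $z'+k\approx z'+k'$, and so $z+k\approx z'+k'$, as required. The exotic Cartan subalgebra in \cite[Example 3.3]{WW} arises in this way from an action of $\Z/2$.
\end{example}

Write $L(x)$ for the leaf containing $x$. For a folding of a connected graph, (F1) gives an integer $c\geq1$ such that
\begin{equation}\label{lip}
d_H(L(x),L(y))\leq c\,d(x,y)\quad\text{for all }x,y\in X.
\end{equation}

\begin{proof}[Proof of Theorem \ref{C}]
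(i) Given a folding of $\N$ or of $\Z$, put $f(x):=\max L(x)$. This map is $c$-Lipschitz, satisfies $f(x)\geq x$, and fixes its image pointwise. So $f(x)-x\leq c^2+c$ whenever $x$ is within $c$ of the image of $f$. This applies to all sufficiently large $x$, since $f$ tends to $+\infty$ in steps of size at most $c$. For $\N$ it follows that the leaves have bounded diameter, and Corollary \ref{B}(iii) applies.

(ii) Let $\cP$ be a folding of $\Z$ whose leaves do not have bounded diameter. The argument above, and its analogue for minima, show that the sets
\[
L^+:=L\cap[0,\infty)\quad\text{and}\quad L^-:=L\cap(-\infty,0)
\]
have diameter at most some $r_0$. Moreover $f$ is bounded below, as otherwise its image would come within $c$ of every integer. Similarly $\min L(x)$ is bounded above. Distinct leaves have distinct maxima and minima, so all but finitely many leaves meet both half-lines. By (F0), for all but finitely many $L$ the sets $L^\pm$ are the two orbits of $K_L^{r_0}$, and in particular have equal size. Call the remaining leaves exceptional.

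Choose an involution $\tau$ of $\Z$ that exchanges $L^+$ and $L^-$ for each non-exceptional $L$, and has at most one fixed point. Outside a finite set, $\tau(x)$ is within $r_0$ of $\min L(x)$ for $x\geq0$, and of $\max L(x)$ for $x<0$. So $\tau$ is a coarse equivalence, and its orbits form a folding $\cP_\tau$. The pair $\cP,\cP_\tau$ satisfies (F1) by \eqref{lip}. It satisfies (F2) because, in all but finitely many leaves of either folding, the sign of $x-y+z$ is the product of the signs of $x$, $y$ and $z$. The numbers $m(L,L'):=|L\cap L'|$ satisfy (E1), and satisfy (E2) once $r$ exceeds $r_0$ and the diameter of the union of the exceptional leaves. Thus $\cP$ is equivalent to $\cP_\tau$.

List the larger elements of the two-point orbits of $\tau$ as $t_1<t_2<\cdots$, and set $h(t_j):=j$. If $\tau$ has a fixed point, send it to $0$ and set $h(\tau t_j):=-j$. Otherwise set $h(\tau t_j):=1-j$. The $t_j$ include all large integers, so $h$ is a bijective coarse equivalence. It conjugates $\tau$ to $x\mapsto-x$ or to $x\mapsto1-x$. Hence there are at most three classes.

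By Corollary \ref{B}(iii), neither reflection gives the canonical class. Suppose that some image of the first folding under a bijective coarse equivalence were equivalent to the second, via $r$ and $m$. All but finitely many leaves of either folding have $n_r=2$, so only finitely many $m(L,L')$ are odd. The first folding has exactly one leaf of odd size and the second has none. By (E1), the number of odd entries of $m$ is then both odd and even, which is absurd.

(iii) Let $Y$ be an infinite tree of bounded degree. Form $X_Y$ by joining each vertex of $Y$ to the roots of two new infinite binary trees. This is a tree of bounded degree in which all degrees are at least $3$, so it is quasi-isometric to $\mathbb F_2$. By Whyte's theorem (\cite{Why}; see \cite[Theorem 5.1]{WW}), coarsely equivalent non-amenable spaces are bijectively coarsely equivalent. Hence $C^*_u(X_Y)\cong C^*_u(\mathbb F_2)$.

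Exchanging the two binary trees at every vertex gives a folding of $X_Y$ in which $L(x)$ has diameter $2d(x,Y)$. Suppose that the Cartan subalgebras obtained from $Y$ and $Y'$ are conjugate by an automorphism. By Theorem \ref{A}(iv) and (F1), some coarse equivalence $X_Y\to X_{Y'}$ takes $Y$ to within finite Hausdorff distance of $Y'$. So $Y$ and $Y'$ are quasi-isometric. For every real $\alpha\geq1$ there is a tree of bounded degree with growth $n^\alpha$, so we get continuum many classes. There are only continuum many affine partitions, so there are no more.
\end{proof}

\section{Uniqueness of Cartan subalgebras for hyperbolic lattices}\label{lattices}

In this section we prove Theorem \ref{D}. Groups carry left-invariant word metrics, and $B(x;\rho)$ denotes a closed ball. Non-trivial conjugacy classes in a lattice of $\mathrm{Isom}(\Hy^n)$ are infinite, because an isometry centralising a lattice fixes the sphere at infinity pointwise. Let $\Lambda$ be the commensurator of $\Gamma$.

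Suppose first that $g\in\Lambda\setminus\{1\}$ has finite order. Then $g$ normalises $\Gamma_0:=\bigcap_jg^j\Gamma g^{-j}$, and $\Gamma_1:=\Gamma_0\langle g\rangle$ is a lattice commensurable with $\Gamma$. By Whyte's theorem, $C^*_u(\Gamma_1)\cong C^*_u(\Gamma)$. The orbits of left multiplication by $\langle g\rangle$ form a folding of $\Gamma_1$. Their diameters are unbounded, as $d(x,gx)=|x^{-1}gx|$. So uniqueness fails by Corollary \ref{B}(iii).

From now on $\Lambda$ is torsion-free. A non-uniform arithmetic lattice in $\mathrm{Isom}(\Hy^n)$ is commensurable, up to conjugacy, with the integral orthogonal group of a rational quadratic form \cite{LM}, so its commensurator contains reflections. Thus $\Gamma$ is non-arithmetic, and it has finite index in $\Lambda$ by Margulis' theorem \cite{Mar}. By Whyte's theorem again, we may work with $X=\Lambda$. This lattice is its own commensurator, so Schwartz's theorem takes the following form; see \cite{Sch} and \cite[Chapter 24]{DK}.

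\begin{theorem}[Schwartz]\label{schwartz}
Every quasi-isometry $\Lambda\to\Lambda$ is within bounded distance of left multiplication by an element of $\Lambda$. The bound depends only on $\Lambda$ and the quasi-isometry constants.
\end{theorem}

Assume for contradiction that $\Lambda$ has a folding whose leaves do not have bounded diameter. We will construct a non-trivial finite subgroup of $\Lambda$. The folding does not directly give global quasi-isometries, so we first obtain group elements locally, and then continue them along paths.

\subsubsection*{Step one: local rigidity}

Let $\nu\geq2$ be the largest integer such that, for every $R$, some leaf contains $\nu$ points pairwise more than $R$ apart. Call the points of such a leaf \emph{$R$-generic}. Choose $r_0$ such that no leaf contains $\nu+1$ points pairwise more than $r_0$ apart. If $R>4r_0$ and $x$ is $R$-generic, then $L(x)$ is the union of $\nu$ \emph{clusters}, each of diameter at most $2r_0$, which are pairwise more than $R-2r_0$ apart. By \eqref{lip}, any $y$ is then $(R-2c\,d(x,y))$-generic. So for each $t$, the following holds when $R$ is large enough.
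\begin{itemize}
\item[($*$)] If $x$ is $R$-generic and $d(x,y)\leq t$, then any two points of $L(y)$ within $t$ of each other are within $2r_0$ of each other.
\end{itemize}

\begin{lemma}\label{local}
There is $\kappa$ such that for every $\rho$, the following holds for all large $R$. If $x$ is $R$-generic and $z\in L(x)$, then some $g\in\Lambda$ satisfies $d(gx,z)\leq\kappa$, and $d(gy,L(y))\leq\kappa$ for all $y\in B(x;\rho)$.
\end{lemma}

\begin{proof}
Let $\kappa$ be the bound in Theorem \ref{schwartz} for $(c+2r_0)$-Lipschitz maps that have a $(c+2r_0)$-Lipschitz inverse up to error $2r_0$. Suppose the conclusion fails for some $\rho$ and pairs $(x_j,z_j)$, with $x_j$ being $j$-generic. Define $f_j,f_j':\Lambda\to\Lambda$ by letting $z_jf_j(\gamma)$ be a point of $L(x_j\gamma)$ nearest to $z_j$, and $x_jf'_j(\gamma)$ a point of $L(z_j\gamma)$ nearest to $x_j$. By \eqref{lip}, $f_j(\gamma)$ and $f_j'(\gamma)$ have length at most $c|\gamma|$. Along a subsequence these maps converge pointwise to maps $f$ and $f'$, with $f(1)=1$.

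If $\gamma$ and $\gamma'$ are adjacent and $j$ is large, then some point of $L(x_j\gamma')$ is within $c$ of $z_jf(\gamma)$. Its distance from $z_jf(\gamma')$ is bounded independently of $j$, and so is at most $2r_0$ by ($*$). Hence $f$ is $(c+2r_0)$-Lipschitz, and likewise so is $f'$. For large $j$, both $x_j\gamma$ and $x_jf'(f(\gamma))$ lie in $L(x_j\gamma)$. So ($*$) shows that $f'f$, and likewise $ff'$, is within $2r_0$ of the identity. Thus $f$ is within $\kappa$ of multiplication by some $h\in\Lambda$. Then $g=z_jhx_j^{-1}$ satisfies the conclusion for large $j$ in the subsequence, a contradiction.
\end{proof}

Put $\kappa':=(c+1)\kappa$. Choose $\rho$ so that every non-trivial element of length at most $2\kappa'+2r_0$ is conjugated, by some element of $B(1;\rho)$, to an element of length greater than $2\kappa'+2r_0$. Then $g=g'$ whenever $d(gy,g'y)\leq2\kappa'+2r_0$ for all $y$ in some ball of radius $\rho$. Define
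\[
G(x):=\{g\in\Lambda\mid d(gy,L(y))\leq\kappa'\text{ for all }y\in B(x;\rho)\}.
\]

\begin{lemma}\label{germs}
If $R$ is large enough, then the following hold for every $R$-generic $x$.
\begin{enumerate}[(i)]
\item There is a bijection from $G(x)$ to the clusters of $L(x)$, sending $g$ to a cluster at distance at most $\kappa$ from $gx$. Moreover $d(gy,L(y))\leq\kappa$ for all $g\in G(x)$ and $y\in B(x;\rho+\kappa+1)$.
\item If $x'$ is $R$-generic and adjacent to $x$, then $G(x')=G(x)$.
\item If $g\in G(x)$, $z\in L(x)$ and $d(gx,z)\leq\kappa$, then $G(z)=G(x)g^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma \ref{local}, with radius $\rho+\kappa+1$, attaches to each cluster an element of $G(x)$ satisfying the estimates in (i). For large $R$, different clusters give different elements. Given any $g'\in G(x)$, take a cluster at distance at most $\kappa'$ from $g'x$, and let $g$ be the element attached to it. For $y\in B(x;\rho)$, the points $gy$ and $g'y$ are within $\kappa'$ of two points of $L(y)$. Those two points are at most $2\rho+4\kappa'+2r_0$ apart, and hence at most $2r_0$ apart by ($*$). So $g'=g$, which proves (i).

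For (ii), part (i) gives $G(x)\subseteq G(x')$, and both sets have $\nu$ elements. For (iii), let $g'\in G(x)$ and $y\in B(z;\rho)$, and put $y':=g^{-1}y\in B(x;\rho+\kappa)$. Both $y=gy'$ and $g'y'$ are within $\kappa$ of $L(y')$. By \eqref{lip}, $d_H(L(y),L(y'))\leq c\kappa$, and so $d(g'g^{-1}y,L(y))\leq\kappa'$. Thus $G(x)g^{-1}\subseteq G(z)$, and again both sets have $\nu$ elements.
\end{proof}

\subsubsection*{Step two: centralisers do not separate}

Components of subsets of $\Lambda$ are taken in the Cayley graph.

\begin{lemma}\label{nonsep}
Let $F\subseteq\Lambda\setminus\{1\}$ be finite and let $l\in\N$. There is $t$ with the following property. Suppose that each of $V$ and $V'$ is a union of at most $l$ left cosets of centralisers of elements of $F$, and that $d(x,V)>t$ and $d(x',V')>t$. Then the component of $x$ in $\Lambda\setminus V$ meets the component of $x'$ in $\Lambda\setminus V'$.
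\end{lemma}

\begin{proof}
All constants in this proof depend only on $\Lambda$, $F$ and $l$. Remove from $\Hy^n$ a $\Lambda$-invariant family of open horoballs with disjoint closures, one at each parabolic fixed point. Then $\Lambda$ acts properly and cocompactly on the remaining space $Y$. Fix $o\in Y$. Each element of $F$ is loxodromic or parabolic. Its centraliser lies in the stabiliser $H$ of its axis or of its removed horoball. This group $H$ has infinite index, and acts cocompactly on the axis or on the bounding horosphere. Enlarging the centralisers to these stabilisers, we get $\widehat V\supseteq V$. The cosets making up $\widehat V$ correspond to at most $l$ lines and removed horoballs, which we call \emph{obstacles}.

For every $t_1$ there is $t$ such that each ball of radius $t$ contains a point more than $t_1$ from $\widehat V$. Indeed, otherwise we could translate larger and larger balls to the identity and pass to a limit, to find that $\Lambda$ is the $t_1$-neighbourhood of at most $l$ cosets of the groups $H$. Then $\Lambda$ would be a finite union of cosets of subgroups of infinite index, contrary to Neumann's lemma \cite{Neu}. So, moving $x$ within $B(x;t)\subseteq\Lambda\setminus V$, we may assume that $xo$ is as far from the obstacles as we wish. The same applies to $x'$ and the obstacles of $V'$.

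By cocompactness there is $a$ such that a path in $Y$ from $xo$ to $wo$, staying more than $a$ from the obstacles, yields a path from $x$ to $w$ in $\Lambda\setminus\widehat V$. We claim that there is $b\geq a$ such that any path in $\Hy^n$ from $xo$ to $wo$ staying more than $b$ from the obstacles can be changed into such a path in $Y$.

The path meets finitely many removed horoballs, and none of them is an obstacle. View one of them as the region of height greater than $1$ in the upper half-space model, with boundary $\R^{n-1}$. Call a point of this boundary bad if it is within $a$ of an obstacle. Every bad point is within a bounded Euclidean distance $a'$ of the point lying above an ideal point of an obstacle. So the bad points are covered by at most $2l$ closed Euclidean balls of radius $a'$, each containing a bad point. Merging balls that meet, we cover them by finitely many disjoint closed balls of radius at most $2la'$, each containing a bad point. The complement of these balls is path connected, because $n-1\geq2$. If $b:=a+4la'$, then this complement contains the points where the path first enters and last leaves the horoball, so we can reroute through it. Treating the horoballs in turn proves the claim.

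Finally, remove from the closed ball $\Hy^n\cup\partial\Hy^n$ the closures of the $b$-neighbourhoods of the obstacles. What remains is open, and contains all but finitely many points of the sphere $\partial\Hy^n$; the points of the sphere that it contains form a connected set. The neighbourhoods are convex, so they subtend small angles at $xo$ when $xo$ is far from them. Some geodesic ray from $xo$, together with its endpoint, therefore misses all their closures. Hence the component $U$ of $xo$ contains all but finitely many points of $\partial\Hy^n$. The same holds for the corresponding set $U'$ for $x'o$ and $V'$. The orbit $\Lambda o$ accumulates at every point of $\partial\Hy^n$, so some $wo$ lies in $U\cap U'$. As $U\cap\Hy^n$ and $U'\cap\Hy^n$ are path connected, $w$ lies in both of the components in the statement.
\end{proof}

\subsubsection*{Step three: a finite subgroup}

\begin{proof}[Proof of Theorem \ref{D}]
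Fix $R$ as in Lemma \ref{germs}. For an $R$-generic point $x$, let
\[
V_x:=\{y\in\Lambda\mid d(gy,g'y)\leq R+2\kappa\text{ for some distinct }g,g'\in G(x)\}.
\]
Suppose that $y$ is $R$-generic with $G(y)=G(x)$, and that $y'\notin V_x$ is adjacent to $y$. The $\nu$ points $gy'$, $g\in G(x)$, are within $\kappa$ of $L(y')$ and are pairwise more than $R+2\kappa$ apart. So $y'$ is $R$-generic, and $G(y')=G(x)$ by Lemma \ref{germs}(ii). Thus, if $x\notin V_x$, then $G$ is constant on the component of $x$ in $\Lambda\setminus V_x$.

Put $F:=B(1;R+2\kappa)\setminus\{1\}$. For fixed $g,g'$ and $k\in F$, the set of $y$ with $y^{-1}g^{-1}g'y=k$ is empty or is a left coset of the centraliser of $k$. So $V_x$ is a union of at most $l:=\nu^2|F|$ such cosets. Take $t$ from Lemma \ref{nonsep}. If $x$ is $R'$-generic with $R'\geq R$, then $d(gx,g'x)>R'-2r_0-2\kappa$ for distinct $g,g'\in G(x)$. The function $y\mapsto d(gy,g'y)$ is $2$-Lipschitz, so for $R'$ large enough we have $d(x,V_x)>t$ for all $R'$-generic $x$. By Lemma \ref{nonsep}, $G(x)$ is then the same set $G$ for all $R'$-generic $x$.

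Every point of the leaf of an $R'$-generic point is $R'$-generic. So Lemma \ref{germs}(i) and (iii) give $Gg^{-1}=G$ for all $g\in G$. Hence $G$ is a subgroup of $\Lambda$ of order $\nu\geq2$, which is impossible as $\Lambda$ is torsion-free. Every folding of $\Lambda$ therefore has leaves of bounded diameter, and Theorem \ref{A}(ii) and Corollary \ref{B}(iii) complete the proof.
\end{proof}

\end{document}
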